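\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcolumntype{C}{>{$}c<{$}}
\newcolumntype{L}{>{$}l<{$}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\lr}{\mathfrak r}
\newcommand{\ld}{\mathfrak d}
\newcommand{\bR}{\mathbb R}
\newcommand{\affR}{\mathfrak{aff}_{\bR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\SKT}{\textsc{skt}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sign}

\title{A short classification of the four-dimensional\\
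solvable Lie groups with strong KT geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Madsen and Swann determined the four-dimensional solvable Lie groups that
  carry a left-invariant strong KT (SKT) structure.  We give a short,
  self-contained proof of their theorem.  One set of bracket relations
  covers all the complex structures, and for these the SKT condition is a
  single scalar equation that comes already factorised.  The same relations
  give the K\"ahler solutions and the moduli spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g,J)$ be a Hermitian manifold and put $\omega=g(J\cdot,\cdot)$.  The
torsion of its Bismut connection is the three-form
\begin{equation*}
  c=d\omega(J\cdot,J\cdot,J\cdot).
\end{equation*}
The structure is called \emph{strong K\"ahler with torsion}, or \SKT, when
$dc=0$.  The K\"ahler structures are those with $c=0$.

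The simply-connected solvable Lie groups of dimension four with a
left-invariant \SKT\ structure were found by Madsen \&
Swann~\cite{MS}.  Their proof sets up two polynomial systems, of eleven and
fourteen equations, and solves them in seven cases governed by the derived
algebra.  The solutions are then located in the list of four-dimensional
solvable algebras~\cite{ABDO}.  They also point out a second route, which is
to test each of the complex structures classified by Snow~\cite{Snow} and
Ovando~\cite{Ov1,Ov2}.  Later work of Freibert \& Swann~\cite{FS} treats
several classes of two-step solvable algebras in all dimensions, but these
exclude the algebras of~\cite{MS} whose derived algebra is Heisenberg.

In this paper we prove the theorem without using any classification.  The
main step, Lemma~\ref{lem:basis}, shows that every complex structure has a
basis $A,JA,X,JX$ in which the bracket is given by two real numbers
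$\kappa,\eps$, a vector, and two $2\times2$ matrices $P,Q$.  In this basis
the \SKT\ condition reads
\begin{equation*}
  (\kappa+\tr P)\,\bigl(\abs X^2\tr P-\eps\abs A^2\bigr)=0.
\end{equation*}
The matrices have just two normal forms, and the list of algebras can be read
off from them.  This proof is complete at the end of \S\ref{sec:class}.  In
\S\ref{sec:moduli} we recover the further information tabulated
in~\cite{MS}, and correct two of the component counts in the preprint
version of that paper.

Our basis is modelled on the description of complex structures on almost
Abelian algebras by Lauret \& Rodr\'{\i}guez Valencia~\cite{LR}, which Arroyo
\& Lafuente~\cite{AL} applied to \SKT\ metrics.  That is the case $Q=0$,
$\eps=0$, and there the displayed equation is known; see also Mainenti \&
Moroianu~\cite{MM}.  Similar bases are used by Fino \& Paradiso~\cite{FP} for
nilradicals with one-dimensional derived algebra, and by Guo \&
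Zheng~\cite{GZ} for $J$-invariant Abelian ideals of codimension two.  Starting
from a unimodular ideal of codimension one is a device from~\cite{ABDO}.  What
we add is that in dimension four such a basis exists with no hypothesis on
the ideals, so that one computation serves for all the algebras.

\section{Solvable Lie algebras}
\label{sec:algebra}

Left-invariant structures on a Lie group are the same as linear structures on
its Lie algebra~$\g$, so we work with $\g$ throughout.  It is real and of
dimension four.  On one-forms the differential is $da(U,W)=-a([U,W])$, so the
closed one-forms are those that vanish on $\g'=[\g,\g]$.  One of them is
$\chi(U)=\tr\ad_U$, and $\g$ is \emph{unimodular} if $\chi=0$.  We will twice
use the standard identity
\begin{equation}
  \label{eq:top}
  d\beta=-\chi\wedge\beta\qquad\text{for all }\beta\in\Lambda^3\g^*.
\end{equation}
To see it, write $\beta=U\hook\nu$ for a volume form~$\nu$.  Then
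$d\beta=L_U\nu=-\chi(U)\nu$, whereas $\chi\wedge\beta=\chi(U)\nu$.

Let $\affR$ be the non-Abelian algebra of dimension two and $\h_3$ the
Heisenberg algebra.  Most of the algebras we meet are semi-direct products
$\bR E\ltimes\n$ with $\n=\bR^3$ or $\n=\h_3$.  We write
$\bR^3(\alpha,\beta,\gamma)$ when $\ad_E$ acts semisimply on $\bR^3$ with
eigenvalues $\alpha,\beta,\gamma$.  We write $\h_3(\beta,\gamma)$ when $\ad_E$
preserves a plane complementary to the centre of $\h_3$ and acts on it
semisimply with eigenvalues $\beta,\gamma$; it then acts on the centre as
$\beta+\gamma$.  Putting $\ad_E$ in real canonical form shows that the
eigenvalues determine the algebra.  They may be multiplied by a common
non-zero real number without changing it.  The customary
names~\cite{ABDO,MS} are as follows:
\begin{equation}
  \label{eq:names}
  \begin{aligned}
    \bR\times\lr_{3,0}&=\bR^3(1,0,0),&\qquad \ld_4&=\h_3(1,-1),\\
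    \bR\times\lr'_{3,0}&=\bR^3(0,i,-i),& \ld_{4,\lambda}&=\h_3(\lambda,1-\lambda),\\
    \lr_{4,\mu,\lambda}&=\bR^3(1,\mu,\lambda),&
      \ld'_{4,\lambda}&=\h_3(\lambda+i,\lambda-i),\\
    \lr'_{4,\mu,\lambda}&=\bR^3(\mu,\lambda+i,\lambda-i).
  \end{aligned}
\end{equation}

\section{The SKT structural equations}
\label{sec:SKT}

An endomorphism $J$ of $\g$ with $J^2=-1$ is \emph{integrable} when
\begin{equation*}
  N(U,W)=[JU,JW]-J[JU,W]-J[U,JW]-[U,W]
\end{equation*}
vanishes.  The tensor $N$ is skew and satisfies $N(JU,W)=-JN(U,W)$, so it is
enough that $N(A,X)=0$ for one complex basis $A,X$ of~$\g$.

\begin{lemma}
  \label{lem:basis}
  Let $J$ be an integrable complex structure on a four-dimensional solvable
  Lie algebra~$\g$.  Then $\g$ has a basis $A$, $Z=JA$, $X$, $Y=JX$ such
  that, with $D=\langle X,Y\rangle$,
  \begin{equation}
    \label{eq:str}
    \begin{gathered}
      {[A,Z]}=\kappa Z+v,\qquad [X,Y]=\eps Z,\\
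      [A,U]=PU,\qquad [Z,U]=QU\qquad(U\in D),
    \end{gathered}
  \end{equation}
  where $\kappa,\eps\in\bR$, $v\in D$, and $P,Q$ are real endomorphisms of
  $D$ with $\tr Q=0$.
\end{lemma}

\begin{proof}
  As $\g'\ne\g$, there is a closed one-form $a\ne0$ with $\chi\in\bR a$.  Put
  $b=-a\circ J$ and $\rho=db$.  Let $X$, $Y=JX$ be a basis of the complex line
  $D=\ker a\cap\ker b$.  Applying $a$ to $N=0$ gives
  $\rho(JU,W)+\rho(U,JW)=0$, so $\rho$ is $J$-invariant.

  We claim that $D$ has a $J$-invariant complement $V$ with $\rho(V,D)=0$.  If
  $\rho(X,Y)\ne0$, take the $\rho$-orthogonal complement.  If $\rho(X,Y)=0$,
  then $a\wedge b\wedge\rho=0$, so by~\eqref{eq:top}
  \begin{equation*}
    \rho\wedge\rho=d(b\wedge\rho)=-\chi\wedge b\wedge\rho=0.
  \end{equation*}
  Evaluating on $(U,JU,X,Y)$ gives $-2\rho(U,X)^2-2\rho(U,Y)^2=0$ for every
  $U\in\g$.  Thus any $J$-invariant complement will do.

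  Choose $A\in V$ with $a(A)=1$ and $b(A)=0$.  Then $\ker a=\bR Z+D$, and this
  space contains all brackets.  The condition $\rho(V,D)=0$ says that $[V,D]$
  lies in $\ker b$ as well, and hence in~$D$.  This defines $\kappa$, $v$, $P$
  and $Q$.  Finally, write $[X,Y]=\eps Z+pX+qY$.  Then $\chi(X)=q$,
  $\chi(Y)=-p$ and $\chi(Z)=\tr Q$.  All three are zero because $\chi$
  vanishes on $\ker a$.
\end{proof}

We call a basis as in Lemma~\ref{lem:basis} \emph{adapted}, and we put
\begin{equation*}
  T=\tr P,\qquad \lk=\bR Z+D.
\end{equation*}
By~\eqref{eq:str}, $\lk$ is an ideal on which $\chi$ vanishes, and
$\chi(A)=\kappa+T$.  A basis remains adapted when $A$ is multiplied by a
non-zero real number, or $X$ by a non-zero complex number.

\begin{lemma}
  \label{lem:eq}
  The relations~\eqref{eq:str}, with $\tr Q=0$, define a Lie algebra on which
  $J$ is integrable if and only if
  \begin{equation}
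    \label{eq:cond}
    [P,Q]=\kappa Q,\qquad \eps v=0,\qquad \eps(\kappa-T)=0,\qquad [Q-JP,J]=0.
  \end{equation}
  A Hermitian metric for $J$ is then \SKT\ if and only if
  \begin{equation}
    \label{eq:skt}
    (\kappa+T)\,\bigl(T\abs X^2-\eps\abs A^2\bigr)=0.
  \end{equation}
\end{lemma}

\begin{proof}
  The Jacobi identity on $(A,Z,U)$, for $U\in D$, is
  $\kappa QU+[v,U]=[P,Q]U$.  Its components in $D$ and $\bR Z$ give the first
  two conditions.  On $(A,X,Y)$ it is $\eps(\kappa Z+v)=\eps TZ$, which gives
  the third.  On $(Z,X,Y)$ it follows from $\tr Q=0$.  The last condition
  comes from $N(A,U)=(QJ-JQ-JPJ-P)U=[Q-JP,J]U$.

  For any Hermitian metric we have
  \begin{equation}
    \label{eq:domega}
    d\omega(A,X,Y)=-\omega(PX,Y)-\omega(X,PY)-\eps\,\omega(Z,A)
    =\eps\abs A^2-T\abs X^2.
  \end{equation}
  Now \eqref{eq:top} gives
  \begin{equation*}
    dc(A,Z,X,Y)=-\chi(A)\,c(Z,X,Y)=(\kappa+T)\,d\omega(A,X,Y),
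  \end{equation*}
  and \eqref{eq:skt} follows.
\end{proof}

\begin{lemma}
  \label{lem:types}
  An \SKT\ structure on a four-dimensional solvable Lie algebra has an
  adapted basis of one of the following types, where $x,y\in\bR$.
  \begin{description}
  \item[Type I:] $Q=0$ and $P=x+yJ$.
  \item[Type II:] $\kappa=1$, $QX=0$, $QY=X$, $PX=(x+1)X$ and $PY=xY$.
  \end{description}
  Both types satisfy the first and last conditions in~\eqref{eq:cond}.
\end{lemma}

\begin{proof}
  If $Q=0$, then the last condition in~\eqref{eq:cond} says that $P$ commutes
  with~$J$.  This is type~I.

  Suppose $Q$ has rank one.  Being trace-free, it is nilpotent, so we may
  choose $X$ with $QX=0$ and $QY=qX$, $q\ne0$.  As $[P,Q]=\kappa Q$, the map
  $P$ preserves $\ker Q$, say $PX=pX$ and $PY=sX+xY$.  The first and last
  conditions in~\eqref{eq:cond} become
  \begin{equation*}
    p-x=\kappa,\qquad (q+x-p)X-sY=0.
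  \end{equation*}
  They hold exactly when $s=0$ and $q=p-x=\kappa$.  Dividing $A$ by $\kappa$
  gives type~II.

  Suppose $Q$ is invertible.  Then $2\kappa=\tr([P,Q]Q^{-1})=0$.  Also
  $\eps=0$, for otherwise $[\lk,\lk]=\lk$, contradicting solvability.  So
  \eqref{eq:skt} gives $T=0$.  Thus $P$ and $Q$ are commuting trace-free
  $2\times2$ matrices, and so $P=sQ$ for some $s\in\bR$.  Replace $A$ by
  $-Z-sA$, and hence $Z$ by $A-sZ$.  The new basis is adapted and has $Q=0$.
\end{proof}

\section{The SKT classification}
\label{sec:class}

\begin{theorem}[Madsen \& Swann \cite{MS}]
  \label{thm:main}
  The simply-connected solvable real Lie groups of dimension four that carry
  a left-invariant \SKT\ structure are exactly those whose Lie algebras appear
  in Table~\ref{tab:skt}.
\end{theorem}

\begin{table}[htp]
  \centering
  \begin{tabular}{LLCCcC}
    \toprule
    \g' & \g & \dim & \pi_0 & K\"ahler & (b_1,\dots,b_4)\\
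    \midrule
    \{0\} & \bR^4 & 0 & 1 & yes & (4,6,4,1)\\
    \midrule
    \bR & \bR\times\h_3 & 0 & 1 & no & (3,4,3,1)\\
        & \bR\times\lr_{3,0} & 1 & 1 & yes & (3,3,1,0)\\
    \midrule
    \bR^2 & \bR\times\lr'_{3,0} & 1 & 1 & yes & (2,2,2,1)\\
          & \affR\times\affR & 2 & 1 & yes & (2,1,0,0)\\
    \midrule
    \bR^3 & \lr'_{4,\lambda,0}\ (\lambda>0) & 1 & 2 & yes & (1,1,1,0)\\
          & \lr_{4,-1/2,-1/2} & 1 & 1 & no & (1,0,1,1)\\
          & \lr'_{4,2\lambda,-\lambda}\ (\lambda>0) & 1 & 2 & no & (1,0,1,1)\\
    \midrule
    \h_3 & \ld_4 & 2 & 1 & no & (1,0,1,1)\\
         & \ld_{4,2} & 2 & 1 & yes & (1,1,1,0)\\
         & \ld'_{4,0} & 2 & 2 & no & (1,0,1,1)\\
         & \ld_{4,1/2} & 1 & 1 & yes & (1,0,0,0)\\
         & \ld'_{4,\lambda}\ (\lambda>0) & 1 & 2 & yes & (1,0,0,0)\\
    \bottomrule
  \end{tabular}
  \caption{Solvable \SKT\ algebras in dimension four.  The last four columns
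  are derived in \S\ref{sec:moduli}.  They give the dimension and the number
  of components of the moduli space up to homothety, the existence of a
  K\"ahler structure, and the Betti numbers of~$\g$.  Every algebra other than
  $\bR^4$ has a non-K\"ahler \SKT\ structure.}
  \label{tab:skt}
\end{table}

To prove the theorem we take a basis as in Lemma~\ref{lem:types}.  The
equations that remain are $\eps v=0$, $\eps(\kappa-T)=0$ and~\eqref{eq:skt}.
By Lemma~\ref{lem:eq}, every solution is an \SKT\ structure, so each case
below proves existence as well as necessity.  The algebras are named
using~\eqref{eq:names}.

\subsection{Type I with $\eps=0$}

The ideal $\lk$ is Abelian, and $\ad_A$ acts on it with eigenvalues
$\kappa,x\pm iy$.  Whatever the metric, \eqref{eq:skt} reads
\begin{equation*}
  x(\kappa+2x)=0.
\end{equation*}
If $\kappa=x=y=0$, then $\g$ is $\bR^4$ for $v=0$ and $\bR\times\h_3$ for
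$v\ne0$.  Otherwise $\kappa$ is not an eigenvalue of $P$, since $\kappa=x$
forces $x=0$.  So $\ad_A$ is semisimple on $\lk$ and
$\g=\bR^3(\kappa,x+iy,x-iy)$.

For $x=0$ this is $\bR\times\lr_{3,0}$ if $y=0$, it is $\bR\times\lr'_{3,0}$
if $\kappa=0$, and otherwise it is $\lr'_{4,\lambda,0}$ with
$\lambda=\abs{\kappa/y}$.  For $\kappa=-2x\ne0$ it is $\lr_{4,-1/2,-1/2}$ if
$y=0$, and otherwise $\lr'_{4,2\lambda,-\lambda}$ with $\lambda=\abs{x/y}$.

\subsection{Type I with $\eps\ne0$}

Here $v=0$ and $\kappa=T=2x$.  The ideal $\lk$ is Heisenberg with centre
$\bR Z$, so $\g=\h_3(x+iy,x-iy)$.  Equation~\eqref{eq:skt} holds for every
metric if $x=0$.  If $x\ne0$, it says $\eps=2x\abs X^2/\abs A^2$, which we
can solve for~$\eps$.  So all pairs $(x,y)$ occur.  We get $\bR\times\h_3$ for
$x=y=0$, then $\ld_{4,1/2}$ for $y=0\ne x$, and $\ld'_{4,\lambda}$ with
$\lambda=\abs{x/y}\geqslant0$ for $y\ne0$.

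\subsection{Type II with $\eps=0$}

Now $T=2x+1$, and for every metric \eqref{eq:skt} reads
\begin{equation*}
  (x+1)(2x+1)=0.
\end{equation*}
The ideal $\lk$ is Heisenberg, with $[Z,Y]=X$.  For both values of $x$ the
eigenvalues $1,x,x+1$ of $\ad_A$ on $\lk$ are distinct, and the last belongs
to the centre.  So $\g=\h_3(1,x)$, which is $\ld_4$ for $x=-1$ and $\ld_{4,2}$
for $x=-\frac12$.

\subsection{Type II with $\eps\ne0$}

Here $v=0$ and $T=\kappa=1$, so $x=0$.  Equation~\eqref{eq:skt} is
$\abs X^2=\eps\abs A^2$.  It has solutions exactly when $\eps>0$, and we then
rescale $X$ to make $\eps=1$.  The non-zero brackets are
\begin{equation*}
  [A,Z]=Z,\qquad [A,X]=X,\qquad [X,Y]=Z,\qquad [Z,Y]=X.
\end{equation*}
Put $A_\pm=\frac12(A\mp Y)$ and $Z_\pm=Z\pm X$.  In this basis the only
non-zero brackets are $[A_\pm,Z_\pm]=Z_\pm$, so $\g=\affR\times\affR$.

\medskip
The four cases have produced precisely the algebras of Table~\ref{tab:skt},
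and Theorem~\ref{thm:main} is proved. \qed

\section{Moduli, K\"ahler structures and cohomology}
\label{sec:moduli}

We now justify the remaining columns of Table~\ref{tab:skt}.  The algebras
listed there are pairwise non-isomorphic.  For $\dim\g'\leqslant2$ they are
separated by $\g'$ and unimodularity.  For $\dim\g'=3$ they are separated by
$\g'$ and the eigenvalues on $\g'$ of $\ad_E$, $E\notin\g'$, taken up to a
real factor.  In particular, each algebra other than $\bR\times\h_3$ belongs
to just one of the four cases of \S\ref{sec:class}.

\subsection{Moduli}

The moduli space consists of the \SKT\ pairs $(g,J)$ on $\g$, modulo
automorphisms of $\g$ and scalings of~$g$.  When $\eps=0$ the space $D$ is an
Abelian ideal, so adding an element of $D$ to $A$ changes $v$ but not
$\kappa$, $P$ or $Q$.  In that case we arrange that $A\perp D$.

For $\bR^4$ the moduli space is a point.  For $\bR\times\h_3$ we may assume
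$\eps=0$, by exchanging $(A,Z)$ with $(X,Y)$ if necessary.  Rescaling $A$ and
the metric gives $\abs A=\abs v=1$, and we take $X=v$.  So here too there is a
single point.

For the other algebras, $\lk$ is determined by~$\g$.  Indeed, it is $\ker\chi$
if $\chi\ne0$, it is $\g'$ if $\dim\g'=3$, and it is the nilradical of
$\bR\times\lr'_{3,0}$.  Thus $(g,J)$ determines $D=\lk\cap J\lk$.  It also
determines the line $\bR A$, which is $\lk^\perp$ if $\eps=0$ and $J[D,D]$ if
$\eps\ne0$.  Fix $A$ on this line by requiring $\kappa=1$, or $y=1$ when
$\kappa=0$.  Scale the metric so that $\abs A=1$, and take $\abs X=1$.  The
only freedom left is to rotate $X$ in type~I, or to change its sign in
type~II.  The numbers $x$ and $\abs y$ are now fixed by~$\g$.

If $\eps=0$, the basis is orthonormal and $v\in D$ is arbitrary.  If
$\eps\ne0$, then $v=0$, and the metric is specified by the orthogonal
projection $u$ of $A$ to $D$, subject only to $\abs u<1$.  In this case
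\eqref{eq:skt} forces $\eps=1$ if $\kappa=1$, and is no restriction if
$\kappa=0$.  We therefore have the following complete sets of invariants.
\begin{center}
  \begin{tabular}{LL}
    \toprule
    \g & \text{invariants}\\
    \midrule
    \bR\times\lr_{3,0},\ \bR\times\lr'_{3,0},\ \lr_{4,-1/2,-1/2}
      & \abs v\in[0,\infty)\\
    \lr'_{4,\lambda,0},\ \lr'_{4,2\lambda,-\lambda}
      & \abs v\in[0,\infty),\ \sgn y\\
    \ld_4,\ \ld_{4,2} & v\in\bR^2/{\pm1}\\
    \ld_{4,1/2} & \abs u\in[0,1)\\
    \ld'_{4,\lambda}\ (\lambda>0) & \abs u\in[0,1),\ \sgn y\\
    \ld'_{4,0} & \abs u\in[0,1),\ \eps\in\bR\setminus\{0\}\\
    \affR\times\affR & u\in\{\abs u<1\}/{\pm1}\\
    \bottomrule
  \end{tabular}
\end{center}
These invariants depend continuously on $(g,J)$.  Conversely, each component
of the parameter space is realised by a continuous family on a fixed algebra.
For $\eps\ne0$ one just varies the metric.  For $\eps=0$ one uses the basis
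$A$, $Z+(\kappa-P)^{-1}v$, $X$, $Y$, whose brackets do not involve~$v$.  This
gives the columns $\dim$ and $\pi_0$.

\begin{remark}
  \label{rem:pi0}
  The 2009 preprint version of~\cite{MS} has $\pi_0=1$ for $\ld'_{4,0}$ and
  for $\ld'_{4,\lambda}$, $\lambda>0$; we have not compared the journal
  version.  The invariants $\sgn\eps$ and $\sgn y$ show that there are two
  components.  They are exchanged by $J\mapsto-J$, just as are the two
  components recorded in~\cite{MS} for $\lr'_{4,\lambda,0}$.  Our count agrees
  with the two inequivalent complex structures on $\ld'_{4,0}$ listed
  in~\cite[Table~1]{AO}.  The list of algebras is not affected.
\end{remark}

\subsection{K\"ahler structures}

In any adapted basis, the components of $d\omega$ other
than~\eqref{eq:domega} are $d\omega(Z,X,Y)=-\abs X^2\tr Q=0$ and
\begin{equation}
  \label{eq:domega2}
  d\omega(A,Z,U)=g\bigl(A,(\kappa+P-JQ)U\bigr)-g(Jv,U),\qquad U\in D.
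\end{equation}
For $\eps=0$ and $A\perp D$, the structure is thus K\"ahler exactly when $T=0$
and $v=0$.  This occurs on $\bR^4$, $\bR\times\lr_{3,0}$,
$\bR\times\lr'_{3,0}$, $\lr'_{4,\lambda,0}$ and $\ld_{4,2}$.

For $\eps\ne0$, equation~\eqref{eq:domega} rules out $T=0$, that is,
$\bR\times\h_3$ and $\ld'_{4,0}$.  For the other algebras \eqref{eq:domega}
vanishes by~\eqref{eq:skt}, and we need $u$ to be orthogonal to the image of
$1+P-JQ$.  On $\ld_{4,1/2}$ and $\ld'_{4,\lambda}$, $\lambda>0$, this image is
$D$, so the condition is $u=0$.  On $\affR\times\affR$ the image is $\bR X$, so
the condition is $u\perp X$.

This gives the K\"ahler column.  It also shows that a generic choice of $v$ or
$u$ gives a non-K\"ahler solution on every algebra except $\bR^4$.

\subsection{Betti numbers}

We always have $b_1=4-\dim\g'$.  If $\chi=0$, then \eqref{eq:top} shows that
$b_4=1$, and that $d$ on $\Lambda^2\g^*$ is the transpose of $d$ on
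$\Lambda^1\g^*$ under the wedge pairing.  Hence $b_3=b_1$, and $b_2=2b_1-2$
because the Euler characteristic is zero.  For
$\bR\times\lr_{3,0}=\bR^2\times\affR$ and $\affR\times\affR$ we use the
K\"unneth formula: both $\bR$ and $\affR$ have Poincar\'e polynomial $1+t$.

The remaining algebras have the form $\bR E\ltimes\n$ of \S\ref{sec:algebra}.
The operator $L_E$ is semisimple and acts trivially on cohomology, so it is
enough to consider $E$-invariant forms.  Let $e$ be the closed one-form with
$e(E)=1$.  For $\ld_{4,1/2}$ and $\ld'_{4,\lambda}$, $\lambda>0$, all
eigenvalues of $\ad_E$ on $\n$ have positive real part, so the invariant forms
are spanned by $1$ and~$e$.  For $\lr'_{4,\lambda,0}$ and $\ld_{4,2}$ the
eigenvalues are $(\lambda,i,-i)$ and $(2,-1,1)$.  The invariant forms are then
spanned by $1,e,\eta,e\wedge\eta$, for a two-form $\eta$ with $E\hook\eta=0$.
All four are closed, since $d\eta\in\bR\,e\wedge\eta$ and
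$E\hook d\eta=L_E\eta=0$.  This gives the last column.

\section{Consequences and concluding remarks}

The two factors in~\eqref{eq:skt} account for the shape of
Table~\ref{tab:skt}.  The first vanishes on the unimodular algebras, where, as
is well known, \eqref{eq:top} makes every Hermitian metric \SKT.  The second
is a component of $d\omega$.  This explains why every non-unimodular algebra
in the table is K\"ahler, and in fact one need not change the complex
structure.

\begin{corollary}
  An integrable complex structure on a non-unimodular solvable Lie algebra of
  dimension four has a compatible \SKT\ metric if and only if it has a
  compatible K\"ahler metric.
\end{corollary}

\begin{proof}
  K\"ahler metrics are \SKT.  Conversely, take an \SKT\ metric and normalise
  the basis as in \S\ref{sec:moduli}.  As $\chi\ne0$, we have $\kappa=1$ and
  $T=\eps$.  If $\eps\ne0$, then $v=0$.  If $\eps=0$, then replacing $A$ by
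  $A+w$, $w\in D$, adds $(PJ-Q-J)w$ to~$v$.  The map $PJ-Q-J$ is invertible: in
  type~I it is $(yJ-1)J$, and in type~II it sends $X$ to $-\frac32Y$ and $Y$ to
  $-\frac12X$.  So we may again assume $v=0$.  By \eqref{eq:domega}
  and~\eqref{eq:domega2}, the metric that makes this basis orthonormal is
  K\"ahler.
\end{proof}

\end{document}
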